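\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\RP}{\mathbb{R}P}
\newcommand{\crl}{{\sf crl}}
\newcommand{\lcg}{\mathcal{L}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\Ric}{\operatorname{Ric}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\title[Critical lengths and complex projective space]{Critical lengths of loops and the rigidity of complex projective space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be a closed Riemannian manifold of dimension $n\ge 3$ with sectional curvature $K\ge 1$. If $M$ is simply connected and $\pi_2(M)\ne0$, the first homology of the space of paths between two points has critical length at most $\pi$. We prove that equality for a single pair of points characterizes the Fubini--Study metric. It follows that a manifold with $K\ge1$ which is not $2$-connected carries a closed geodesic shorter than $\pi$, unless it is isometric to $\RP^n$ or $\CP^{n/2}$.

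For $K\le4$ this is a consequence of Berger's rigidity theorem. Here no upper curvature bound is assumed.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $(M,g)$ be a closed connected Riemannian manifold of dimension $n$. For $p,q\in M$ we write $\Omega=\Omega_{pq}M$ for the Hilbert manifold of $H^1$-paths $\beta:[0,\pi]\to M$ from $p$ to $q$. We normalize the energy by setting
\[
\lambda(\beta)=\Big(\pi\int_0^\pi\|\beta'\|^2\,dt\Big)^{1/2},\qquad \Omega^{<a}=\{\beta\in\Omega\,;\,\lambda(\beta)<a\}.
\]
Thus $\lambda(\beta)$ is at least the length of $\beta$, with equality for paths of constant speed. The critical points of $\lambda^2$ are the geodesics from $p$ to $q$.

If $M$ is simply connected, then $H_1(\Omega;\Z)\cong\pi_1(\Omega)\cong\pi_2(M)$. When this group is non-trivial we define the \emph{critical length}
\[
\crl_{pq}(M,g)=\inf\{a>0\,;\,H_1(\Omega^{<a};\Z)\to H_1(\Omega;\Z)\text{ is surjective}\}.
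\]
We denote by $\lcg(M,g)$ the length of a shortest non-constant closed geodesic. The spaces $\RP^n$ and $\CP^{n/2}$ always carry their standard metrics, with $K=1$ and $1\le K\le4$ respectively. Both have $\lcg=\pi$.

Rademacher \cite{Ra} studied the critical lengths of the lowest homology classes of loops on simply connected manifolds with $K\ge1$. He proved that they are at most $2\pi$, that a value above $\pi$ occurs only on a topological sphere, and that the value $2\pi$ occurs only on the unit sphere. These statements correspond to the diameter theorems of Bonnet, Grove \& Shiohama \cite{GS} and Toponogov.

For the diameter there is a fourth theorem, due to Gromoll \& Grove \cite{GG} and Wilking \cite{Wi}: a manifold with $K\geq 1$ and diameter $\pi/2$ is homeomorphic to a sphere or locally symmetric. The corresponding question for critical lengths asks which manifolds other than spheres reach the threshold $\pi$. It is not treated in \cite{Ra}, and to our knowledge it has been open. We answer it for all manifolds which are not $2$-connected.

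\begin{theorem}\label{thm:main}
Let $(M^n,g)$, $n\ge3$, be closed and simply connected, with $K\ge1$ and $\pi_2(M)\neq0$. Let $p,q\in M$.

\smallskip
(a) $\crl_{pq}(M,g)\le\pi$.

\smallskip
(b) Equality holds if and only if $(M,g)$ is isometric to $\CP^{n/2}$ and $p=q$.
\end{theorem}

\begin{remark}
(a) Part (a) is the usual index estimate, cf.\ \cite{Ra}. The new statement is Part (b). Its hypothesis concerns one pair of points only.

(b) The hypothesis gives no immediate lower bound for the diameter. Indeed, the inequality $\lcg\le2\diam$ fails even for positively curved surfaces \cite{BCK}. We use \cite{GG} only in the last step, after the local geometry of $M$ has been determined.

(c) We do not settle the case of $2$-connected manifolds, where one expects the quaternionic projective spaces and the Cayley plane. See Section~\ref{sec:remarks}.
\end{remark}

\begin{corollary}\label{cor:closed}
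Let $(M^n,g)$, $n\ge3$, be closed with $K\ge1$.

\smallskip
(a) If $\pi_1(M)\ne0$ or $\pi_2(M)\ne0$, then $\lcg(M,g)\le\pi$. Equality holds if and only if $(M,g)$ is isometric to $\RP^n$ or $\CP^{n/2}$.

\smallskip
(b) If $n\le5$ and $\lcg(M,g)\ge\pi$, then $M$ is a homotopy sphere or isometric to $\RP^n$ or $\CP^2$.
\end{corollary}

The earlier characterizations of $\CP^{n/2}$ known to us under $K\ge1$ need further hypotheses. Berger \cite{Be} assumes $K\le4$. Schmidt, Shankar \& Spatzier \cite{SSS} assume that every geodesic has $n-2$ parallel normal fields spanning planes of curvature $1$ with its velocity, together with a condition such as being K\"ahler. Without curvature assumptions, Li \& Song \cite{LS} treat Zoll metrics with an entire Grauert tube. For upper bounds on $\lcg$ under positive Ricci curvature see \cite{Ro,Ra2}.

Our starting point is the main idea of \cite{Ra}, which is traced there to an observation of Itokawa \& Kobayashi. Berger's version of the Rauch comparison theorem produces an $(n-1)$-parameter family of paths of length at most $\pi$ around any geodesic of length $\pi$. If a minimax value is extremal, equality must hold for some of these paths, and the resulting rigidity can be spread over the sphere of directions. The description of the neighbourhood of a mountain pass which we use is of the kind given by Hofer \cite{Ho}. Borderline geodesics of index at most one were analysed under the assumption $K\le4$ in \cite{CG2,KS}.

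In our situation equality holds only in a hyperplane of directions. We show that these hyperplanes define a symplectic form on $T_pM$ (Section~\ref{sec:level}). In polar coordinates the metric then depends on one unknown function. The inequality $K\ge1$ forces this function to be linear (Section~\ref{sec:polar}).

\section{Rauch comparison and lunes}\label{sec:rauch}

Let $M$ be closed with $K\ge1$. Fix $\rho\in(0,\pi/2)$ smaller than the focal radius of $M$. We need Berger's comparison theorem with its equality case, cf.\ \cite[Ch.~1]{CE}, \cite{Es}, \cite[Sec.~2]{Ra}.

\begin{proposition}\label{pro:rauch}
Let $J$ be a normal Jacobi field along a unit speed geodesic, with $\|J(0)\|=1$ and $J'(0)=0$. Then $\|J(r)\|\le\cos r$ on $[0,\rho]$. If equality holds at some $r_0>0$, then $J(r)/\cos r$ is parallel on $[0,r_0]$.
\end{proposition}

Let $\gamma\in\Omega$ be a geodesic of length $\pi$ and $v=\gamma'(0)$. We identify $E\in v^\perp$ with the parallel field $E(t)$ along $\gamma$. On the fields $\sin t\cdot E(t)$ the index form equals $-Q$, where
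\[
Q(E)=\int_0^\pi\sin^2t\,\big(\langle R(E,\gamma')\gamma',E\rangle-\|E\|^2\big)\,dt\ \ge0 .
\]
The kernel of $Q$ consists of those $E$ with $R(E,\gamma')\gamma'=E$ on $[0,\pi]$, and the rank of $Q$ is at most the index of $\gamma$. Hence $\gamma$ has index $0$ if and only if $Q=0$. If $\gamma$ has index $1$, then $\ker Q$ is a hyperplane in $v^\perp$.

\begin{definition}
For a unit vector $E\in v^\perp$ and $0\le s\le\rho$ put
\[
B_\gamma(sE)(t)=\exp_{\gamma(\theta(t))}\big(f(t)E(\theta(t))\big),
\]
where $f(t)\in[0,s]$ and $\theta(t)\in[0,\pi]$ are determined by
\[
\sin f=\sin s\,\sin t,\qquad \cos f\,(\cos\theta,\sin\theta)=(\cos t,\cos s\,\sin t).
\]
This defines a smooth map $B_\gamma$ from the closed $\rho$-ball in $v^\perp$ to $\Omega$. Its derivative at $0$ sends $E$ to $\sin t\cdot E(t)$. We call the unit vector $E$ \emph{flat} if $\lambda(B_\gamma(sE))=\pi$ for some $s\in(0,\rho]$.
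\end{definition}

On the unit sphere, $B_\gamma(sE)$ is the half great circle with initial vector $\cos s\,v+\sin s\,E$. In particular $f'^2+\theta'^2\cos^2f=1$.

\begin{lemma}\label{lem:lune}
(a) $\lambda(B_\gamma(sE))\le\pi$.

(b) Suppose that equality holds for some $s>0$. Then $E\in\ker Q$, and the curves $B_\gamma(s'E)$, $0\le s'\le s$, are the meridians of a totally geodesic immersed lune of curvature $1$. In particular they are geodesics of length $\pi$ with initial vectors $\cos s'\,v+\sin s'\,E$.
\end{lemma}

\begin{proof}
Put $h(\theta,r)=\exp_{\gamma(\theta)}(rE(\theta))$ and $J=\partial_\theta h$. By Proposition~\ref{pro:rauch} the squared speed $f'^2+\theta'^2\|J\|^2$ of $B_\gamma(sE)$ is at most $1$. This proves (a).

In the case of equality, $J/\cos r$ is parallel along the $r$-lines in the whole region between $\gamma$ and $B_\gamma(sE)$. There $h$ induces the metric $dr^2+\cos^2r\,d\theta^2$, and its tangent planes are parallel along the $r$-lines. By the Jacobi equation they have curvature $1$. Since this is the minimum of $K$, we have $R(\partial_rh,J)J=\|J\|^2\partial_rh$. At $r=0$ this gives $E\in\ker Q$.

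The normal component $Y$ of $\nabla_\theta J$ therefore satisfies $\nabla_rY=-\tan r\cdot Y$. It vanishes at $r=0$, hence everywhere. The other components of the second fundamental form vanish because the tangent planes are parallel along the $r$-lines.
\end{proof}

\section{Morse theory on the covering of the path space}\label{sec:morse}

From now on, until the end of the proof of Theorem~\ref{thm:main}, $M$ satisfies the hypotheses of that theorem. Then $M$ does not have constant curvature, and $d(p,q)<\pi$ by Toponogov's maximal diameter theorem.

Let $X\to\Omega$ be the universal covering. We lift $\lambda$, the metric and the gradient flow to $X$. We speak of geodesics in $X$ and of their index, and we lift $B_\gamma$ so that $B_\gamma(0)=\gamma$. Let $Z_b\subset X$ be the set of geodesics of length $b$. It is compact modulo deck transformations.

If $X^{<a}$ is non-empty and connected, then $\pi_1(\Omega^{<a})\to\pi_1(\Omega)$ is surjective. Since $\pi_2(M)$ is finitely generated, this implies
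\begin{equation}\label{eq:connected}
\crl_{pq}(M,g)<a .
\end{equation}

\begin{lemma}\label{lem:pass}
Let $\kappa:Z_b\to\pi_0(X^{<b})$ be locally constant and equivariant under deck transformations. Suppose that every $\gamma\in Z_b$ has a neighbourhood whose intersection with $X^{<b}$ is contained in $\kappa(\gamma)$. Then $\pi_0(X^{<b})\to\pi_0(X^{<b+\epsilon})$ is injective for some $\epsilon>0$.
\end{lemma}

\begin{proof}
By compactness there is $\delta>0$ such that, for every $\gamma\in Z_b$, the map $\kappa$ is constant on the $2\delta$-ball around $\gamma$ and this ball meets $X^{<b}$ only in $\kappa(\gamma)$. Let $N$ be the open $\delta$-neighbourhood of $Z_b$. Then $\kappa$ and the projection $X^{<b}\to\pi_0(X^{<b})$ extend to one locally constant map on $N\cup X^{<b}$.

The energy satisfies the Palais--Smale condition on $\Omega$. So for small $\epsilon$ the time-one map of the negative gradient flow sends $X^{<b+\epsilon}$ into $N\cup X^{<b}$, cf.\ \cite[Ch.~2.4]{Kl}. It maps each component of $X^{<b}$ into itself. The assertion follows.
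\end{proof}

\begin{lemma}\label{lem:positive}
Let $\gamma\in Z_b$, and let $s\mapsto\gamma_s$ be a smooth curve through $\gamma_0=\gamma$ along which $\lambda^2$ has negative second derivative at $0$. Then some neighbourhood of $\gamma$ meets only those components of $X^{<b}$ which contain $\gamma_s$ or $\gamma_{-s}$ for small $s>0$. If the index of $\gamma$ is at least $2$, these components coincide.
\end{lemma}

\begin{proof}
Choose a chart $(y,z)$ centred at $\gamma$ whose $y$-axis is the given curve. For suitable $\delta,\delta'>0$ and all $\|z\|<\delta'$, the function $y\mapsto\lambda^2(y,z)$ is concave on $|y|\le\delta$ and smaller than $b^2$ on $|y|=\delta$.

For fixed $z$ the set $\{\lambda\ge b\}$ is therefore convex. Any point outside it can be joined to $\{|y|=\delta\}$ by a segment which avoids it. This proves the first assertion. If the index is at least $2$, repeat the argument with $y$ in a negative $2$-plane. Then the set $\{|y|=\delta,\ \|z\|<\delta'\}$ is connected.
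\end{proof}

\begin{proposition}\label{pro:above}
$X^{<a}$ is connected for every $a>\pi$.
\end{proposition}

\begin{proof}
A geodesic of length $b>\pi$ has index at least $n-1\ge2$. By Lemma~\ref{lem:positive}, the hypothesis of Lemma~\ref{lem:pass} holds for all $b>\pi$. If two points lay in different components of $X^{<a}$, there would be a largest $b\ge a$ such that they lie in different components of $X^{<b}$. This contradicts Lemma~\ref{lem:pass}.
\end{proof}

\section{Geodesics at the critical level}\label{sec:level}

Put $U=X^{<\pi}$, and let $S_p$ be the unit sphere of $T_pM$. We call $\gamma\in Z_\pi$ \emph{separating} if it lies in the closure of two different components of $U$. Let $\mathcal O\subset Z_\pi$ be the set of local minima of $\lambda$. It is open in $Z_\pi$ and invariant under deck transformations.

We begin with geodesics of index zero. They are maximally degenerate, but they can be understood by convexity.

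\begin{lemma}\label{lem:zero}
Let $\gamma\in Z_\pi$ have index $0$ and initial vector $v$.

\smallskip
(a) If $\gamma\notin\mathcal O$, then at least one of the following holds.
\begin{itemize}
\item[(i)] A neighbourhood of $\gamma$ meets only one component of $U$.
\item[(ii)] The flat vectors form the unit sphere of a hyperplane $H\subset v^\perp$. A neighbourhood of $\gamma$ meets only those components of $U$ which contain the images under $B_\gamma$ of the two half-balls complementary to $H$.
\end{itemize}

(b) If $\gamma\in\overline{\mathcal O}$, the initial vectors of the elements of $\mathcal O$ near $\gamma$ form an open convex subset of $S_p$. It contains $v$ if $\gamma\in\mathcal O$, and otherwise $v$ lies on its boundary.
\end{lemma}

\begin{proof}
Since $Q=0$, there are no conjugate points along either half of $\gamma$. Let $D$ be a small strongly convex ball around $x_0=\gamma(\pi/2)$. For $x\in D$ let $r_1(x)$ and $r_2(x)$ be the lengths of the geodesics from $p$ to $x$ and from $x$ to $q$ which are close to the two halves. Let $b(x)\in X$ be their concatenation, parametrized with constant speed and lifted close to $\gamma$. Then $\lambda(b(x))=r_1(x)+r_2(x)$.

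The two halves of $\gamma$ are non-degenerate minima of the energy. So every path $\beta$ close to $\gamma$ can be deformed to $b(\beta(\pi/2))$ without increasing $\lambda$: first replace the halves of $\beta$ by geodesics, then reparametrize.

The Hessian comparison theorem gives $\Hess r_i\le\cot r_i\,(g-dr_i^2)$. Hence
\[
F=\cos r_1+\cos r_2\qquad\text{satisfies}\qquad \Hess F+Fg\ge0 .
\]
As $F$ and $dF$ vanish at $x_0$, Sturm comparison shows that $F\ge0$ on $D$, that is, $r_1+r_2\le\pi$. The same differential inequality shows that
\[
S=\{F=0\}=\{r_1+r_2=\pi\}
\]
is convex. At a point $x\in S$ the function $r_1+r_2$ is maximal, so $b(x)$ is an unbroken geodesic. For $x\notin S$ we have $b(x)\in U$.

By \cite[Lemma 1.5, Thm.~1.6]{CG1}, $S$ is a topological manifold with boundary, of some dimension $k$, whose relative interior is convex and totally geodesic. In normal coordinates around a relative interior point, $S$ is a star-shaped subset of a $k$-dimensional linear subspace, with continuous radial function. Thus $x_0$ has arbitrarily small neighbourhoods in which the complement of $S$ is
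\begin{itemize}
\item empty, if $k=n$ and $x_0$ is an interior point;
\item the union of the two sides of $S$, if $k=n-1$ and $x_0$ is a relative interior point;
\item non-empty and connected, in all other cases.
\end{itemize}
In the first case $\gamma\in\mathcal O$, and in the third case (i) holds.

In the second case put $H=T_{x_0}S\cap\gamma'^\perp$. This is a hyperplane in $\gamma'^\perp$, since $\gamma$ is tangent to $S$. For small $w\perp\gamma'$ the midpoint of $B_\gamma(w)$ is $x=\exp_{x_0}w$. If $w\in H$, then $\lambda(B_\gamma(w))\ge r_1(x)+r_2(x)=\pi$. Conversely, if $\lambda(B_\gamma(w))=\pi$, then $B_\gamma(w)$ is a geodesic by Lemma~\ref{lem:lune}, so $x\in S$ and $w\in H$. By Lemma~\ref{lem:lune}(b) it suffices to test flatness for small $w$. Hence (ii) holds.

For (b), the same deformation shows that a geodesic of length $\pi$ near $\gamma$ belongs to $\mathcal O$ exactly when it passes through the interior of $S$ in $M$. All these geodesics have index $0$, so $R(\cdot,\gamma')\gamma'$ is the identity on their normal spaces. In polar coordinates around $p$, the metric on the interior of $S$ is therefore the round metric $dr^2+\sin^2r\,g_{S_p}$. Since this interior is convex, so is its radial projection to $S_p$.
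\end{proof}

\begin{lemma}\label{lem:separating}
Let $\gamma\in Z_\pi\setminus\mathcal O$.

(a) If $\gamma$ is not separating, a neighbourhood of $\gamma$ meets only one component of $U$.

(b) If $\gamma$ is separating, it has index at most $1$, and its flat vectors form the unit sphere of a hyperplane $H$. Moreover, $B_\gamma(w)$ is a separating geodesic for all $w\in H$ with $\|w\|\le\rho$.
\end{lemma}

\begin{proof}
By Lemmas~\ref{lem:positive} and~\ref{lem:zero} there is nothing to prove unless $\gamma$ has index $1$ or we are in case (ii) of Lemma~\ref{lem:zero}.

For index $1$ put $H=\ker Q$. Then all flat vectors lie in $H$, and Lemma~\ref{lem:positive} applies to the curve $B_\gamma(sN)$ for a unit vector $N\perp H$.

In both cases $B_\gamma$ maps the two half-balls complementary to $H$ into components $U_+$ and $U_-$ of $U$, and a neighbourhood of $\gamma$ meets no other component. If $U_+=U_-$, then $\gamma$ is not separating and (a) holds. Otherwise, for $w\in H$, the point $B_\gamma(w)$ lies in $\overline{U_+}\cap\overline{U_-}$ and hence not in $U$. By Lemma~\ref{lem:lune} it is a geodesic of length $\pi$. This proves (b).
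\end{proof}

\begin{lemma}\label{lem:exists}
If $U$ is disconnected, there is a separating geodesic.
\end{lemma}

\begin{proof}
Suppose there is none. We construct a map $\kappa$ as in Lemma~\ref{lem:pass} with $b=\pi$. Together with Proposition~\ref{pro:above}, this shows that $U$ is connected.

On $Z_\pi\setminus\mathcal O$ let $\kappa(\gamma)$ be the component given by Lemma~\ref{lem:separating}(a). It is locally constant there.

Now let $\gamma\in\mathcal O$ have initial vector $v$, and let $E\perp v$ be a unit vector. Follow the geodesics with initial vectors $\cos s\,v+\sin s\,E$, lifted continuously to $X$. Let $a(\gamma,E)\in(0,\infty]$ be the first $s$ at which they leave $\mathcal O$. If it is finite, let $e(\gamma,E)\in Z_\pi\setminus\mathcal O$ be the geodesic reached.

This geodesic has index $0$, being a limit of geodesics of index $0$. A great circle which passes from the interior of a convex set to its boundary leaves the closure immediately afterwards. So Lemma~\ref{lem:zero}(b) shows that $\{a<\infty\}$ is open and that $a$ and $e$ are continuous on it. The set $\{a>\pi\}$ is open as well.

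We claim that $a\le\pi$. Suppose $a(\gamma,E)>\pi$ for one $E$. Then the geodesic with initial vector $-v$ is a local minimum of $\lambda$, so $a(\gamma,\cdot)$ never takes the value $\pi$. The unit sphere of $v^\perp$ is connected because $n\ge3$. Hence $a(\gamma,E)>\pi$ for all $E$. Then $Q=0$ for every geodesic of length $\pi$ starting at $p$, and $M$ has constant curvature. This proves the claim.

We put $\kappa(\gamma)=\kappa(e(\gamma,E))$. By continuity and connectedness this does not depend on $E$, and it is locally constant on $\mathcal O$. Finally, let $\gamma_1\in\overline{\mathcal O}\setminus\mathcal O$. By convexity, every nearby $\gamma\in\mathcal O$ satisfies $e(\gamma,E)=\gamma_1$ for some $E$. So $\kappa$ is locally constant on all of $Z_\pi$. It is equivariant by construction.
\end{proof}

\begin{proposition}\label{pro:symplectic}
Suppose that $U$ is disconnected. Then every geodesic of length $\pi$ starting at $p$ ends at $q$ and has index $1$. There is a symplectic form $\omega$ on $T_pM$ such that, for the geodesic with initial vector $v$,
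\[
\ker Q=\{E\perp v\,;\,\omega(v,E)=0\}.
\]
In particular $n$ is even and $n\ge4$.
\end{proposition}

\begin{proof}
Let $A\subset S_p$ be the set of initial vectors of separating geodesics. It is non-empty by Lemma~\ref{lem:exists}. For $v\in A$ let $H_v$ be the hyperplane of Lemma~\ref{lem:separating}(b). It depends only on $v$, since it is spanned by the flat vectors. Put $\Lambda_v=\R v\oplus H_v$.

For a unit vector $E\in H_v$ and $0<s\le\rho$, the vector $v_s=\cos s\,v+\sin s\,E$ lies in $A$. The lune of Lemma~\ref{lem:lune} shows that $-\frac{d}{ds}v_s$ is flat for the geodesic with initial vector $v_s$. Hence $\frac{d}{ds}v_s\in H_{v_s}$, and we can continue in steps of size $\rho$ around the whole great circle. We obtain
\begin{equation}\label{eq:symmetric}
v\in A,\quad u\in\Lambda_v\cap S_p\qquad\Longrightarrow\qquad u\in A,\quad v\in\Lambda_u .
\end{equation}

Let $u,u'\in A$. As $n\ge3$, the hyperplanes $\Lambda_u$ and $\Lambda_{u'}$ contain a common unit vector $v$. By \eqref{eq:symmetric} we have $v\in A$ and $u,u'\in\Lambda_v$. So $A$ contains all unit vectors in the span of $u$ and $u'$. Therefore $A$ is the unit sphere of a linear subspace $V$, and $\dim V\ge n-1$.

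Suppose that $\dim V=n-1$. Then $\Lambda_v=V$ for all $v\in A$. The map $(\cos t,\sin t\,v)\mapsto\exp_p(tv)$ is defined on the unit sphere $S^{n-1}\subset\R\oplus V$. Away from the poles, its restriction to each great $2$-sphere through the poles is isometric and totally geodesic. So the whole map has these properties away from the poles.

At the north pole the map is clearly smooth. The map $A\to S_q$ which assigns to each geodesic its terminal vector sends great circles isometrically to great circles. It is therefore linear, and our map is smooth at the south pole too.

We have found a totally geodesic immersion $S^{n-1}\to M$. By Fang, Mendon\c{c}a \& Rong \cite{FMR}, a totally geodesic immersion of a closed connected manifold of dimension greater than $n/2$ into a closed simply connected $n$-manifold of positive curvature is an embedding. Hence $M$ is the union of two positively curved domains with a common totally geodesic boundary $S^{n-1}$. Both are contractible by the soul construction \cite{CG1}. This contradicts $\pi_2(M)\ne0$.

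Thus $A=S_p$. All geodesics in question have nullity $n-1$, so their index is constant. It is at most $1$, and it is not $0$ because $M$ does not have constant curvature. Consequently $H_v=\ker Q$.

It remains to construct $\omega$. The map $v\mapsto\Lambda_v$ sends the projective space of $T_pM$ to its dual. By \eqref{eq:symmetric},
\[
\Lambda_x\supset\Lambda_u\cap\Lambda_{u'}\qquad\text{whenever }x\in\operatorname{span}(u,u'),
\]
so it preserves collinearity.

It is surjective: if $z_1,\dots,z_{n-1}$ span a hyperplane and $x\in\bigcap_i\Lambda_{z_i}$, this hyperplane is $\Lambda_x$. It is also injective. Suppose $\Lambda_u=\Lambda_{u'}$ for independent $u,u'$, and take $z\notin\Lambda_u$. Then $\Lambda_z$ contains some $x\neq0$ in $\operatorname{span}(u,u')$, and so $z\in\Lambda_x=\Lambda_u$, a contradiction.

By the fundamental theorem of projective geometry, $\Lambda_v=\ker\omega(v,\cdot)$ for a non-degenerate bilinear form $\omega$. It is alternating because $v\in\Lambda_v$.
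\end{proof}

The last step is a variant of the classification of totally geodesic hyperplane fields on spheres \cite{HL}, which is also used in \cite{SSS}.

\section{The metric in polar coordinates}\label{sec:polar}

In this section we assume the conclusion of Proposition~\ref{pro:symplectic}. Write $\omega(x,y)=\langle Wx,y\rangle$. Let $(S^n,g_0)$ be the unit sphere in $\R\oplus T_pM$, let $S^*$ be the complement of the poles $(\pm1,0)$, and define
\[
\Phi:S^n\to M,\qquad \Phi(\cos t,\sin t\,v)=\exp_p(tv).
\]
This map is continuous and surjective, and smooth on $S^*$. The Killing field $Y(x_0,x)=(0,Wx)$ has no zeros on $S^*$.

Along the geodesic with initial vector $v$, the operator $R(\cdot,\gamma')\gamma'$ is the identity on the parallel subbundle $\ker Q$. So it preserves the line spanned by the parallel field $N$ with $N(0)=Wv/\|Wv\|$. The Jacobi field with initial data $(0,N)$ thus has the form $u\sin t\cdot N$, for a smooth function $u$ on $S^*$. We obtain
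\begin{equation}\label{eq:polar}
\Phi^*g=g_0-(1-u^2)\,\frac{\langle\cdot,Y\rangle^2}{\|Y\|^2}.
\end{equation}
Since the index is $1$, the function $u$ has exactly one zero on each open meridian, and this zero is simple. So $C=\{u=0\}$ is a smooth hypersurface transverse to the meridians.

On the open set $G=\{|u|<1\}\supset C$ we define
\[
w=\frac{u\,\|Y\|}{\sqrt{1-u^2}},\qquad\text{so that}\qquad
\Phi^*g=g_0-\frac{\langle\cdot,Y\rangle^2}{\|Y\|^2+w^2}.
\]
In the next two lemmas, Hessians and inner products refer to $g_0$.

\begin{lemma}\label{lem:concave}
On $G$ we have $w\,\big(\Hess w(T,T)+w\big)\le0$ for all unit vectors $T\perp Y$.
\end{lemma}

\begin{proof}
Let $z=(x_0,x)\in G\setminus C$, and let $\phi_\tau$ be the flow of $Y$. Near $(z,0)\in S^n\times\R$ consider the metric
\[
\hat g=g_0+(w\circ\phi_{-\tau})^2\,d\tau^2 .
\]
The field $\xi=Y+\partial_\tau$ is Killing for $\hat g$. The map $(z',\tau)\mapsto\phi_{-\tau}(z')$ is constant along $\xi$ and is a Riemannian submersion onto the metric $\Phi^*g$.

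The slices $\{\tau=\mathrm{const}\}$ are totally geodesic and have curvature $1$. Put $e=\partial_\tau/w$ at $(z,0)$. For orthogonal vectors $T,T'$ tangent to the slice, with $\|T\|=1$, it follows that
\[
\langle\hat R(T,T'+e)(T'+e),T\rangle=\|T'\|^2-\frac{\Hess w(T,T)}{w}.
\]
Let $T\perp Y$, and take $T'=-wY/\|Y\|^2+T''$ with $T''\perp T,Y$. Then $T$ and $T'+e$ are horizontal. O'Neill's formula \cite{ON} and $K\ge1$ give
\begin{equation}\label{eq:oneill}
-\frac{\Hess w(T,T)+w}{w}+\frac34\,\frac{d\xi^\flat(T,T'+e)^2}{\|\xi\|^2}\ \ge\ 0 .
\end{equation}

We choose $T''$ so that the second term vanishes. Denoting components in $T_pM$ by a bar, we have $d\xi^\flat(T,T'')=2\omega(\bar T,\bar T'')$. If $x_0\ne0$, the components of the vectors in $Y^\perp\subset T_zS^n$ fill the hyperplane $\ker\omega(x,\cdot)$. If in addition $\bar T\notin\R x$, then $\omega(\bar T,\cdot)$ does not vanish on this hyperplane. It does vanish on $\bar T$, so a suitable $T''$ exists.

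This proves the assertion for a dense set of pairs $(z,T)$. It follows in general by continuity.
\end{proof}

\begin{lemma}\label{lem:linear}
We have $G=S^*$, and $w(x_0,x)=ax_0+\langle b,x\rangle$ for some $a\ne0$ and $b\in T_pM$.
\end{lemma}

\begin{proof}
Let $\Pi\subset T_pM$ be a $2$-plane on which $\omega$ vanishes, and let $\Sigma$ be the unit sphere of $\R\oplus\Pi$. Then $Y$ is orthogonal to $\Sigma$, so Lemma~\ref{lem:concave} applies to all its tangent vectors.

The function $w$ changes sign across the closed curve $C\cap\Sigma$. Hence $\Hess w$ vanishes on $T\Sigma$ along this curve. Since $d(w|_\Sigma)\neq0$ there, $C\cap\Sigma$ is a great circle.

Let $c$ be another great circle of $\Sigma$ which avoids the poles. It meets $C$ in two antipodal points. Parametrize one of the two arcs between them by $[0,\pi]$. As long as the arc stays in $G$, the function $y=|w\circ c|$ satisfies $y''+y\le0$, and so $y(t)\le y'(0)t$. Thus $|u|$ stays away from $1$, and the whole arc lies in $G$. Moreover,
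\[
\int_0^\pi(y''+y)\sin t\,dt=y(0)+y(\pi)=0,
\]
whence $y''+y=0$.

It follows that $\Sigma\cap S^*\subset G$. By continuity, $\Hess w+wg_0$ vanishes on $T\Sigma$, so $w$ is the restriction of a linear function on $\R\oplus\Pi$. Every point of $S^*$ lies on such a sphere $\Sigma$. Therefore $G=S^*$ and
\[
w(\cos t,\sin t\,v)=a(v)\cos t+\ell(v)\sin t .
\]
Here $a$ is constant on the unit circle of each plane $\Pi$, and the homogeneous extension of $\ell$ is linear on $\Pi$.

Any two vectors have a common non-zero $\omega$-orthogonal vector, so $a$ is constant. It is non-zero because $w$ has exactly one zero on each open meridian.

We know that $\ell(x+y)=\ell(x)+\ell(y)$ if $\omega(x,y)=0$. This implies linearity by the following argument, familiar from the theory of Lie quasi-states \cite{EP}. Suppose $\omega(x,y)\ne0$. Since $n\ge4$, there are $x',y'$ in the symplectic complement of $\operatorname{span}(x,y)$ with $\omega(x',y')=-\omega(x,y)$. Then $\omega(x+x',y+y')=0$, and therefore
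\[
\ell(x+y)+\ell(x'+y')=\ell(x+x')+\ell(y+y')=\ell(x)+\ell(y)+\ell(x')+\ell(y').
\]
Adding the same identity for $-x',-y'$ gives $\ell(x+y)=\ell(x)+\ell(y)$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

(a) This follows from Proposition~\ref{pro:above} and \eqref{eq:connected}.

\smallskip
(b) On $\CP^{n/2}$ there is no non-constant geodesic loop shorter than $\pi$. So $\Omega^{<\pi}_{pp}$ is contractible and $\crl_{pp}=\pi$.

Conversely, let $\crl_{pq}(M,g)=\pi$. By \eqref{eq:connected} the set $U$ is disconnected, so Proposition~\ref{pro:symplectic} and Lemma~\ref{lem:linear} apply. On $\R\oplus T_pM\oplus\R=\R^{n+2}$ define
\[
\hat W(x_0,x,y)=\big(-ay,\ Wx-yb,\ ax_0+\langle b,x\rangle\big).
\]
This map is skew-symmetric. It is invertible because $a\neq0$ and $W$ is invertible. So $\xi(z)=\hat Wz$ is a Killing field without zeros on the unit sphere $S^{n+1}$.

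Along the equator $S^n=\{y=0\}$ we have $\xi=(Y,w)$, which is transverse to $S^n$ where $w\neq0$. The metric of the local quotient of $S^{n+1}$ by the flow of $\xi$ pulls back to
\[
g_0-\frac{\langle\cdot,Y\rangle^2}{\|Y\|^2+w^2}=\Phi^*g .
\]
Hence the open dense subset $\Phi(S^*\setminus C)$ of $M$ is locally isometric to this quotient.

We show that $\|\xi\|^2$ is a curvature invariant and so descends to $M$. Let $\hat W_H$ be the compression of $\hat W$ to the horizontal space $\{z,\xi(z)\}^\perp$. Since $\hat Wz=\xi$ is orthogonal to this space,
\[
\det\hat W=\|\xi\|^2\det\hat W_H .
\]
By O'Neill's formula, the Ricci endomorphism of the quotient satisfies
\[
\Ric-(n-1)\,\mathrm{id}=3\,\hat W_H^*\hat W_H/\|\xi\|^2 .
\]
Therefore the smooth function $\Delta=\det(\Ric-(n-1)\,\mathrm{id})$ on $M$ satisfies
\[
\Delta\circ\Phi=c\,\|\xi\|^{-2(n+2)},\qquad c=3^n(\det\hat W)^2>0 .
\]
This holds on $S^*\setminus C$, and by continuity on all of $S^n$. As $\Phi$ is surjective, $\Delta$ is positive. So $\psi=(c/\Delta)^{1/(n+2)}$ is a smooth function on $M$.

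In the local quotients, $\psi$ lifts to the quadratic form $\|\hat Wz\|^2$, and geodesics lift to great circles. Hence
\begin{equation}\label{eq:ode}
\psi'''+4\psi'=0
\end{equation}
along unit speed geodesics in a dense open subset of $M$. By continuity it holds along all of them.

Suppose first that $\psi$ is constant. Then $\|\hat Wz\|^2$ is constant on an open subset of $S^{n+1}$, so $\hat W$ is a multiple of an orthogonal complex structure. The local quotients are then open subsets of $\CP^{n/2}$. Thus $\nabla R=0$ on $M$. Being complete and simply connected, $M$ is isometric to $\CP^{n/2}$.

Suppose now that $\psi$ is not constant. Join a maximum point to a minimum point by a minimal geodesic of length $d$. By \eqref{eq:ode}, $\psi=c_1+c_2\cos2t$ along it, with $c_2\ne0$. Since $\psi'(d)=0$, we get $\diam M\ge d\ge\pi/2$.

By \cite{GS,GG}, a closed simply connected manifold with $K\ge1$ and diameter at least $\pi/2$ is homeomorphic to a sphere, or isometric to a standard complex or quaternionic projective space, or has the integral cohomology ring of the Cayley plane. As $n\ge3$ and $\pi_2(M)\ne0$, only $\CP^{n/2}$ is possible.

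In both cases $M$ is isometric to $\CP^{n/2}$. Finally $p=q$, because all geodesics of length $\pi$ starting at $p$ end at $q$. \qed

\begin{proof}[Proof of Corollary~\ref{cor:closed}]
(a) Suppose $\pi_1(M)\ne0$. The minimal displacement of a non-trivial deck transformation of the universal covering $\tilde M$ is the length of a closed geodesic in $M$. It is at most $\diam\tilde M\le\pi$. If $\lcg=\pi$, every such transformation moves every point by $\pi$. By Toponogov's theorem $\tilde M$ is then the unit sphere, and $M=\RP^n$.

Suppose $M$ is simply connected and $\pi_2(M)\ne0$. The inclusion of $\Omega_{pp}M$ into the free loop space induces an isomorphism on $H_1$. If $a<\lcg$, the free loops with $\lambda\le a$ can be deformed into the space of constant loops, whose first homology vanishes. Hence $\lcg\le\crl_{pp}$, and Theorem~\ref{thm:main} applies.

(b) By Poincar\'e duality, a closed $2$-connected manifold of dimension $3$, $4$ or $5$ is a homotopy sphere.
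\end{proof}

\section{Ricci curvature, orbifolds and higher connectivity}\label{sec:remarks}

\begin{example}
The hypothesis $K\ge1$ cannot be weakened to $\Ric\ge n-1$. The product of two $2$-spheres of curvature $3$ has $\Ric=3$ and $\lcg=2\pi/\sqrt3>\pi$.
\end{example}

\begin{example}
Let the circle act linearly on $S^{n+1}$, $n$ even, with odd weights whose absolute values are not all equal. The quotient is a weighted projective space of curvature at least $1$. All its geodesics close after length $\pi$, because the circle contains the antipodal map. Its regular part has the local form found in Section~\ref{sec:proof}, with non-constant $\psi$. So the last step of the proof, which uses that $M$ is a manifold, cannot be replaced by a local computation.
\end{example}

\begin{remark}
Let $M$ be simply connected with $K\ge1$, and suppose that a class in $H_k(\Omega)$, $2\le k\le n-2$, has critical length $\pi$. Then some geodesic of length $\pi$ has index at most $k$, and for it $\dim\ker Q\ge n-1-k$.

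For $k=1$ we could conclude that the flat vectors form the unit sphere of a linear subspace, because they separate two components of $U$. For $k\ge2$ we have no such argument, and we have no replacement for the symplectic form $\omega$. Whether the quaternionic projective spaces and the Cayley plane are the only $2$-connected manifolds with $K\ge1$ and $\lcg=\pi$, apart from homotopy spheres, remains open.
\end{remark}

\end{document}
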